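\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Lap}{-\Delta_D^{\Omega}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\eps}{\varepsilon}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\begin{document}

\title{\textbf{\Large Sharp Hardy inequalities in strips of arbitrary width\\
on ruled and non-positively curved surfaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the Dirichlet Laplacian in a strip of constant width about an
infinite curve on a surface of non-positive Gauss curvature~$K$. If the curve
is a geodesic and the strip is not flat, we prove a Hardy inequality with the
optimal constant~$1/4$, without any restriction on the width or on the size
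of~$K$. For a ruled strip of any width, with geodesic curvature $k(s)$ and
non-trivial twist $\sigma(s)$, we show that there is no spectrum below the
threshold of the straight strip if $k^2\le 2\sigma^2+(\ell^2+s^2)^{-1}$
with~$\ell$ large enough. The coefficients of both terms are optimal. We also
find the best constant in the analogous condition $k^2\le\gamma|K|$ on general
surfaces.
\end{abstract}

\section{Introduction}

The bottom of the spectrum of a quantum waveguide is very sensitive to its
geometry. In a straight planar strip of width~$2a$, the spectrum of the
Dirichlet Laplacian is $[E_1,\infty)$ with $E_1:=\pi^2/(2a)^2$, and any local
bending produces eigenvalues below~$E_1$, see \cite{ES,GJ,DE}. Twisting works
in the opposite direction. It leads to Hardy inequalities, which protect the
threshold against small perturbations. This was proved by Ekholm,
Kova\v{r}\'{\i}k and Krej\v{c}i\v{r}\'{\i}k~\cite{EKK} for three-dimensional
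tubes and by Krej\v{c}i\v{r}\'{\i}k~\cite{K2} for strips on ruled surfaces.

Our starting point is~\cite{K2}. A ruled strip is described by its
half-width~$a$, the geodesic curvature $k(s)$ of its axis and its twist
$\sigma(s)$, where $s$ is the arc length. Theorem~1 of~\cite{K2} states that
$-\Delta-E_1\ge c\,[1+(s-s_0)^2]^{-1}$ with some $c>0$ if $k=0$, $\sigma\neq0$
and $a\|\sigma\|_\infty<\sqrt2$. The value of~$c$ given by the proof is less
than $1/16$. Theorem~2 of~\cite{K2} deduces, under the same hypotheses
on~$\sigma$, that $-\Delta\ge E_1$ if $|k(s)|\le\eps_0/(1+s^2)$ with a
small~$\eps_0$. Kolb and Krej\v{c}i\v{r}\'{\i}k~\cite{KK} obtained Hardy
inequalities about geodesics on more general negatively curved surfaces,
working under the standing hypothesis $a^2\|K\|_\infty<1/2$ on the Gauss
curvature. Krej\v{c}i\v{r}\'{\i}k and Zahradov\'a~\cite{KZ} extended the
results of~\cite{K2} to ruled strips in any dimension, again for strips that
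are not too wide. The spectrum of strips with diverging twist was studied
in~\cite{KT}.

The limit of thin strips suggests that much more should be true. In this limit
the problem is governed by a one-dimensional Schr\"odinger operator with the
potential
\begin{equation}\label{Veff}
  -\tfrac12K(s,0)-\tfrac14k(s)^2 ,
\end{equation}
which equals $\frac12\sigma^2-\frac14k^2$ for ruled strips. See \cite{CB,K1}
for formal derivations and \cite{KZ} for a rigorous one. Together with the
classical Hardy weight $1/(4s^2)$, this points to $k^2=2\sigma^2+s^{-2}$ as
the borderline of stability for thin ruled strips.

We prove that this is the borderline for \emph{every} width. First, we remove
all smallness and boundedness hypotheses from the Hardy inequality, on any
non-positively curved surface, and obtain the optimal constant~$1/4$. Second,
we replace the decay $k=O(s^{-2})$ in the stability theorem by the optimal
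decay $|k|\sim1/|s|$, including the constant. Third, we leave the regime of
mild bending: on a ruled surface the twist compensates for bending of any size
as long as $k^2\le2\sigma^2$. This last fact is special to ruled surfaces. On
general surfaces the sign of~\eqref{Veff} gives a wrong prediction, and the
best constant in the condition $k^2\le\gamma|K|$ is not~$2$ but a number
$\gamma_*\in(1.07,1.13)$ determined by discs in the hyperbolic plane.

From~\cite{K2} we take the strategy of working in the curved Hilbert space and
estimating the transverse energy by the lowest eigenvalue of the cross-section
(see also~\cite{EFK}). As there, no derivatives of the curvatures are needed.
The restriction on the width in~\cite{K2} comes from requiring a transverse
potential to be pointwise non-negative. We use instead the classical method of
completing a square, in the spirit of Barta's inequality~\cite{Ba}. For
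strongly bent ruled strips the main step is to write the transverse energy as
an average of Robin forms on concentric subintervals, whose sign can be
decided exactly.

Section~\ref{Sec.pre} fixes the setting. The Hardy inequality for geodesic
strips is Theorem~\ref{Thm.Hardy} in Section~\ref{Sec.geo}, and its stability
under mild bending is Theorem~\ref{Thm.mild} in Section~\ref{Sec.mild}.
Section~\ref{Sec.ruled} contains our main result on ruled strips,
Theorem~\ref{Thm.ruled}, and the optimality of the constants,
Theorem~\ref{Thm.opt}. The constant~$\gamma_*$ is found in
Section~\ref{Sec.general}, Theorem~\ref{Thm.general}.

\section{Preliminaries}\label{Sec.pre}

Let $a>0$ and $S:=\R\times(-a,a)$. Let $k:\R\to\R$ and $K:S\to(-\infty,0]$ be
measurable functions which are bounded when $s$ ranges over a bounded set.
Define $h$ on~$S$ by the Jacobi equation
\begin{equation}\label{Jacobi}
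  \partial_t^2h+Kh=0,\qquad h(s,0)=1,\qquad \partial_th(s,0)=-k(s).
\end{equation}
Suppose that $h>0$ and that $1/h$ is bounded for bounded~$s$. (In
Theorems~\ref{Thm.Hardy}--\ref{Thm.ruled} this follows from the other
hypotheses.) By a \emph{strip} we mean the Riemannian manifold
$\Omega:=(S,h^2ds^2+dt^2)$. It describes, in Fermi coordinates, the
$a$-neighbourhood of a curve of geodesic curvature~$k$ on a surface of Gauss
curvature~$K$, see~\cite{K1}. The strip is \emph{ruled} if
\begin{equation}\label{ruled}
  h(s,t)=\sqrt{[1-t\,k(s)]^2+t^2\sigma(s)^2}
\end{equation}
with a locally bounded function~$\sigma$, and then $K=-\sigma^2h^{-4}$. This
covers the strips of~\cite{K2}, where $k=\kappa\cos\theta$ and
$\sigma=\tau-\dot\theta$, as well as those of~\cite{KZ}. We do not impose the
customary condition $a\|k\|_\infty<1$.

The Dirichlet Laplacian $\Lap$ is the operator in $\Hil:=L^2(S,h\,ds\,dt)$
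generated by the closure of the form
\[
  Q[\psi]:=\int_S\big(h^{-1}|\partial_s\psi|^2+h\,|\partial_t\psi|^2\big),
  \qquad \psi\in C_0^\infty(S).
\]
All integrals are taken with respect to Lebesgue measure. The form domain
contains all functions of $W_0^{1,2}(S)$ with bounded support. We put
$\En[\psi]:=Q[\psi]-E_1\|\psi\|_\Hil^2$ and write $\Lap-E_1\ge W$ if
$\En[\psi]\ge\int_SW|\psi|^2h$ for all $\psi\in C_0^\infty(S)$. For $W\ge0$
such an inequality extends to the form domain by Fatou's lemma.

For fixed~$s$ and $\varphi\in W_0^{1,2}((-a,a))$, with a prime denoting
$d/dt$, set
\begin{equation}\label{lambda}
  T[\varphi]:=\int_{-a}^a\big(|\varphi'|^2-E_1|\varphi|^2\big)\,h\,dt,
  \qquad
  \lambda(s):=\min_{\varphi\ne0}
  \frac{T[\varphi]}{\int_{-a}^a|\varphi|^2h\,dt}\,.
\end{equation}
The function $\lambda$ is measurable and locally bounded, the minimiser can be
chosen positive, and
\begin{equation}\label{split}
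  \En[\psi]=\int_Sh^{-1}|\partial_s\psi|^2+\int_\R T[\psi(s,\cdot)]\,ds .
\end{equation}
Definition~\eqref{lambda} makes sense for any positive weight~$h$. The
number~$\lambda$ does not change when the weight is reflected or multiplied by
a constant, and its sign does not change when all lengths are rescaled. The
substitution $u=h^{1/2}\varphi$ shows that $E_1+\lambda$ is the lowest
Dirichlet eigenvalue on $(-a,a)$ of
\begin{equation}\label{V}
  -\frac{d^2}{dt^2}+V,\qquad V:=\frac{h''}{2h}-\frac{h'^2}{4h^2}\,.
\end{equation}

Given $s_0\in\R$ and $\ell>0$, we use throughout the functions
\[
  \rho(s):=\sqrt{\ell^2+(s-s_0)^2},\qquad
  \eta(s):=\frac{\ell^{1/2}}{240\,\rho(s)^{5/2}}\,,
\]
and the abbreviation $\omega:=\sqrt{E_1}=\pi/(2a)$.

\begin{Remark}
Call $\Omega$ \emph{asymptotically straight} if $h\to1$ uniformly as
$|s|\to\infty$. Then
\begin{equation}\label{ess}
  \spec_{\rm ess}(\Lap)=[E_1,\infty),
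\end{equation}
cf.\ \cite[Thm.~5.1]{KK} and \cite[Thm.~3.1]{KZ}. The width plays no role
here. Indeed, let $u:=(\Lap+1)^{-1}f$, and define $u_0$ in the same way with
$h=1$. Subtracting the weak formulations gives
\[
  \|u-u_0\|_{W^{1,2}}\le C\big(\|(h-1)(f-u_0)\|_{W^{-1,2}}
  +\|(h-1)\nabla u_0\|_{L^2}\big).
\]
Since $\|u_0\|_{W^{2,2}}\le C\|f\|_{L^2}$, Rellich's theorem shows that the
right-hand side tends to zero when $f$ tends to zero weakly in $L^2(S)$. Hence
the two resolvents differ by a compact operator, and \eqref{ess} follows.
\end{Remark}

\section{Geodesic strips}\label{Sec.geo}

Given $K$, we denote by $\Omega_0$ the strip with $k=0$, and by $h_0$, $T_0$,
$\lambda_0$ the corresponding objects.

\begin{Theorem}\label{Thm.Hardy}
Let $a>0$ be arbitrary and $K\le0$. Let $I$ be a bounded interval with
centre~$s_0$ such that $K$ is not almost everywhere zero on $I\times(-a,a)$.
Then $M:=\int_I\lambda_0$ is positive, and
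\[
  -\Delta_D^{\Omega_0}-E_1\ \ge\ \frac14\,\frac1{\ell^2+(s-s_0)^2}
  \qquad\text{whenever}\qquad \ell\ge160\max\{a,|I|,M^{-1}\}.
\]
For a ruled strip, $M\ge\frac12\int_I\sigma^2/(1+a^2\sigma^2)$.
\end{Theorem}

If $K=0$, the strip is straight and admits no Hardy inequality. Thus a
geodesic strip admits one if and only if it is not flat. By
Theorem~\ref{Thm.opt} below, the constant $1/4$ cannot be increased for
any~$K$ of bounded support, however large $\ell$ is chosen.

The proof rests on two lemmas. The first concerns the cross-section.

\begin{Lemma}\label{Lem.trans}
For every $s$ we have $h_0\ge1$, and for $\varphi\in W_0^{1,2}((-a,a))$
\begin{align}
  T_0[\varphi]&\ge E_1\int_{-a}^a(h_0-1)\,|\varphi|^2, \label{T1}\\
  T_0[\varphi]&\ge \frac1{2a}\int_{-a}^a\frac{|h_0'|}{h_0}\,|\varphi|^2.
  \label{T2}
\end{align}
Moreover, $\lambda_0(s)\ge0$, with equality only if $K(s,\cdot)=0$ almost
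everywhere. For a ruled strip,
\begin{equation}\label{T3}
  \lambda_0\ge\frac{\sigma^2}{2(1+a^2\sigma^2)}\,.
\end{equation}
\end{Lemma}

\begin{proof}
By~\eqref{Jacobi}, $h_0$ is convex in~$t$ with the minimum $h_0(s,0)=1$.
Therefore
\begin{equation}\label{convex}
  0\le h_0-1\le t\,h_0' .
\end{equation}
By density we may take $\varphi\in C_0^\infty((-a,a))$. Put $p:=h_0'/h_0$ and
$X:=\omega\tan\omega t+Y$, where $Y$ is a real Lipschitz function. Expanding
$\int|\varphi'+X\varphi|^2h_0\ge0$ and integrating by parts, we obtain
$\int|\varphi'|^2h_0\ge\int(X'+pX-X^2)|\varphi|^2h_0$, that is,
\begin{equation}\label{Riccati}
  T_0[\varphi]\ge\int_{-a}^a
  \big[Y'+(p-2Y)\,\omega\tan\omega t+Y(p-Y)\big]\,|\varphi|^2h_0 .
\end{equation}
The choice $Y=0$ gives~\eqref{T1}, because
$h_0'\,\omega\tan\omega t\ge E_1th_0'\ge E_1(h_0-1)$. Applying~\eqref{T1} to
the positive minimiser, we get the claim on the sign of~$\lambda_0$.

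Since $tp\ge0$, the last two terms in the bracket in~\eqref{Riccati} are
non-negative whenever $Y$ lies between $0$ and $p/2$. By~\eqref{convex} this
holds for $Y=\operatorname{sgn}(t)\,(1-h_0^{-1})/(2a)$. Then
$Y'=|h_0'|/(2ah_0^2)$, which gives~\eqref{T2}. In the ruled case
$p=\sigma^2t/(1+\sigma^2t^2)$, and the choice
$Y=\frac12\sigma^2t/(1+a^2\sigma^2)$ gives~\eqref{T3}.
\end{proof}

The second lemma concerns the longitudinal energy and holds for every strip.
It yields the full weight $1/(4\rho^2)$ at the price of two error terms, which
will be absorbed by the transverse energy.

\begin{Lemma}\label{Lem.long}
Let $I$ be a bounded interval with centre~$s_0$ and let $\ell\ge160|I|$. Let
$q\ge0$ be a bounded measurable function of~$s$ which vanishes outside~$I$,
with $M:=\int q>0$. Then, for all $\psi\in C_0^\infty(S)$,
\[
  \int_S\frac{|\partial_s\psi|^2}{h}\ \ge\
  \int_S\left[\Big(\frac1{4\rho^2}+2\eta\Big)h
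  -\frac{101}{\rho^2}\,(h-1)_+-\frac{20\,q}{\ell M}\right]|\psi|^2 .
\]
\end{Lemma}

\begin{proof}
We may assume $s_0=0$ and $I=[-R,R]$. Put
\[
  L:=\frac{\ell}{10}\ge32R,\qquad r:=L+|s|,\qquad y:=\sqrt{L/r}\in(0,1],
  \qquad g(s):=\frac{1+y/2}{2r}\,.
\]
Define $G(s):=-\operatorname{sgn}(s)\,g(s)$ for $|s|>R$ and
\[
  G(s):=g(R)+\frac{s+R}{L^2}-b\int_{-R}^sq\quad\text{for }|s|\le R,
  \qquad b:=\frac{2g(R)+2R/L^2}{M}\,.
\]
The choice of~$b$ makes $G$ continuous, hence Lipschitz. Since $g\le3/(4L)$,
we have $b\le2/(LM)=20/(\ell M)$. Write $dG/ds=P-bq$, so that $P=L^{-2}$
on~$I$ and $P=(1+3y/4)/(2r^2)$ outside~$I$. As $\rho^2\le101L^2$ on~$I$ and
$\rho^2\le100r^2$ everywhere, $0<P\le101/\rho^2$. Expanding
$\int_Sh^{-1}|\partial_s\psi+hG\psi|^2\ge0$ and integrating by parts in~$s$,
we find
\[
  \int_S\frac{|\partial_s\psi|^2}{h}
  \ge\int_S\big[(P-G^2)\,h-P\,(h-1)-bq\big]\,|\psi|^2 .
\]
It remains to show that $P-G^2\ge1/(4\rho^2)+2\eta$.

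Outside~$I$ we have $P-G^2=(1+y/2-y^2/4)/(4r^2)$. On~$I$ we have
$|G|\le g(R)+2R/L^2\le13/(16L)$, so that $P-G^2\ge5/(16L^2)$. In both cases
\[
  P-G^2\ \ge\ \frac{1+y/4}{4r^2}=\frac{1+y/8}{4r^2}+\frac{y}{32r^2}\,.
\]
The inequality of arithmetic and geometric means gives
$\frac1{18}+\frac1{18}+101y^3\ge2y$. Consequently
\[
  \rho^2/r^2=1-2y^2+101y^4\ge1-y/9\ge(1+y/8)^{-1},
\]
so the first term above is at least $1/(4\rho^2)$. Finally,
$r^2\le1.01\rho^2$ by the Schwarz inequality, whence
$y/(32r^2)=L^{1/2}/(32r^{5/2})\ge2\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm.Hardy}]
The assertions about~$M$ follow from Lemma~\ref{Lem.trans}. Apply
Lemma~\ref{Lem.long} with $q=\lambda_0$ on~$I$. For $\varphi=\psi(s,\cdot)$,
the bound~\eqref{T1}, the definition of~$\lambda_0$ and $h_0\ge1$ give
\[
  \int_{-a}^a\Big[\frac{101}{\rho^2}(h_0-1)+\frac{20\,q}{\ell M}\Big]|\varphi|^2
  \le\Big(\frac{101}{\ell^2E_1}+\frac{20}{\ell M}\Big)T_0[\varphi]
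  \le T_0[\varphi].
\]
The theorem now follows from~\eqref{split}.
\end{proof}

\section{Mildly curved strips}\label{Sec.mild}

We now let the axis bend, keeping $K$ fixed as a function of $(s,t)$. The
whole Hardy weight of Theorem~\ref{Thm.Hardy} turns out to be available to
compensate for the term $-k^2/4$ of~\eqref{Veff}.

\begin{Theorem}\label{Thm.mild}
Let $a$, $K$, $I$ and $M$ be as in Theorem~\ref{Thm.Hardy}, and let
$\ell\ge25000\max\{a,|I|,M^{-1}\}$. If $|k|\le1/\rho$, then
\[
  \Lap-E_1\ \ge\ \frac14\Big(\frac1{\rho^2}-k^2\Big)+\eta .
\]
In particular, there is no spectrum below~$E_1$.
\end{Theorem}

\begin{proof}
Fix~$s$ and put $\eps:=a|k|\le a/\rho\le1/10$. The solution of~\eqref{Jacobi}
is
\[
  h=h_0w^2,\qquad w(t)^2:=1-k\int_0^th_0^{-2}\ \in[1-\eps,1+\eps].
\]
Let $\varphi:=\psi(s,\cdot)$, $\phi:=w\varphi$ and
$N:=\int|\varphi|^2h=\int|\phi|^2h_0$. We have
$\int|\varphi'|^2h=\int|\phi'-(w'/w)\phi|^2h_0$ and $w'/w=-k/(2w^2h_0^2)$. An
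integration by parts therefore yields
\[
  T[\varphi]=T_0[\phi]+\int_{-a}^a
  \Big(\frac{k\,h_0'}{2w^2h_0^2}-\frac{k^2}{4w^4h_0^3}\Big)|\phi|^2 .
\]
Using $h_0\ge1$ and~\eqref{T2}, we obtain
\begin{equation}\label{Tmild}
  T[\varphi]\ge\Big(1-\frac{\eps}{1-\eps}\Big)T_0[\phi]
  -\frac{k^2N}{4(1-\eps)^2}
  \ge\frac89\,T_0[\phi]-\Big(\frac14+\eps\Big)k^2N .
\end{equation}
Apply Lemma~\ref{Lem.long} with $q=\lambda_0$ on~$I$. We have
\[
  (h-1)_+|\varphi|^2=(h_0-w^{-2})_+|\phi|^2\le(h_0-1+\eps)|\phi|^2,
  \qquad |\varphi|^2\le\tfrac{10}9|\phi|^2h_0 .
\]
By~\eqref{T1}, the two error terms of the lemma, integrated over~$t$, are thus
at most
\[
  \Big(\frac{101}{\ell^2E_1}+\frac{200}{9\ell M}\Big)T_0[\phi]
  +\frac{101\eps}{\rho^2}N
  \le\frac89\,T_0[\phi]+\frac{101\eps}{\rho^2}N .
\]
Together with \eqref{split} and~\eqref{Tmild}, this gives
\[
  \Lap-E_1\ge\frac1{4\rho^2}-\frac{k^2}4+2\eta
  -\eps\Big(k^2+\frac{101}{\rho^2}\Big).
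\]
The subtracted term containing~$\eps$ is at most
$102\,a\rho^{-3}\le102\cdot240\,(a/\ell)\,\eta\le\eta$.
\end{proof}

\section{Strongly curved strips on ruled surfaces}\label{Sec.ruled}

In the following theorem neither $k$ nor $\sigma$ is required to be small,
bounded or decaying.

\begin{Theorem}\label{Thm.ruled}
There is an absolute constant~$C$ with the following property. Let $a>0$ be
arbitrary and let $h$ be given by~\eqref{ruled}. Let $I$ be a bounded interval
with centre~$s_0$ such that $M:=\int_I\min\{a^{-2},a^2\sigma^4\}>0$, and let
$\ell\ge C\max\{a,|I|,M^{-1}\}$. If
\begin{equation}\label{cond}
  k(s)^2\ \le\ 2\,\sigma(s)^2+\frac1{\ell^2+(s-s_0)^2}
  \qquad\text{for all }s\in\R,
\end{equation}
then $h\ge1/2$ and
\[
  \Lap-E_1\ \ge\ \frac14\Big(\frac1{\rho^2}-(k^2-2\sigma^2)_+\Big)+\eta .
\]
In particular, there is no spectrum below~$E_1$. If $k^2\le2\sigma^2$, the
Hardy inequality holds with the weight $1/(4\rho^2)$.
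\end{Theorem}

The length~$\ell$ does not depend on~$k$. One step of the proof uses
compactness, so we do not obtain a numerical value for~$C$. In view
of~\eqref{ess}, we have

\begin{Corollary}
If, in addition, $\sigma(s)\to0$ as $|s|\to\infty$, then
$\spec(\Lap)=[E_1,\infty)$.
\end{Corollary}

The next theorem shows that the constants are sharp at every fixed width.

\begin{Theorem}\label{Thm.opt}
Let $\Omega$ be a strip whose metric has the form~\eqref{ruled} for all large
positive~$s$, with $s\,k(s)\to\alpha$ and $s\,\sigma(s)\to\beta$ as
$s\to+\infty$. If $c>\frac14(1+2\beta^2-\alpha^2)$, then the inequality
$\Lap-E_1\ge c\rho^{-2}$ fails for all $\ell$ and~$s_0$. If
$\alpha^2>2\beta^2+1$ and $\Omega$ is asymptotically straight, then there are
infinitely many eigenvalues below~$E_1$.
\end{Theorem}

The case $\alpha=\beta=0$ shows that the Hardy constant $1/4$ is optimal. The
case of $K$ or~$\sigma$ with bounded support and $k=\alpha/\rho$, $\alpha>1$,
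shows that the bound on~$k$ in Theorem~\ref{Thm.mild} and the last term
in~\eqref{cond} cannot be multiplied by a number greater than one, however
large $\ell$ is. Finally, given $A>2$, take $\sigma=\beta/\rho$ and
$k=\sqrt A\,\sigma$ with $(A-2)\beta^2>1$. This shows that the coefficient~$2$
in~\eqref{cond} cannot be increased, even if the last term is dropped.

For the proofs we put $\chi(t):=\cos\omega t$ and
$\nu:=-(\chi^2)'=\omega\sin2\omega t$. The function~$\nu$ is odd and is
positive on $(0,a)$. For real $g\in C^1([-a,a])$, an integration by parts
gives
\begin{equation}\label{gs}
  T[\chi g]=\int_{-a}^ah\,\chi^2g'^2+\frac12\int_{-a}^ah'\,\nu\,g^2 .
\end{equation}
We also put $m:=\sqrt{k^2+\sigma^2}$. If $\sigma\ne0$, then
\begin{equation}\label{neck}
  h=m\sqrt{(t-t_0)^2+b^2},\qquad t_0:=\frac{k}{m^2},\quad
  b:=\frac{|\sigma|}{m^2},\quad t_0^2+b^2=\frac1{m^2}\,.
\end{equation}
The heart of the matter is the following lemma.

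\begin{Lemma}\label{Lem.sign}
If $\sigma(s)\neq0$ and $k(s)^2\le2\sigma(s)^2$, then $\lambda(s)>0$ for every
$a>0$.
\end{Lemma}

\begin{proof}
We start from~\eqref{neck}, take $b$ as the unit of length, drop a constant
factor and reflect if necessary. This reduces the claim to the weight
\[
  h(t)=\sqrt{1+(x_0+t)^2},\qquad x_0:=|k/\sigma|\in[0,\sqrt2].
\]
Write the positive minimiser in~\eqref{lambda} as $\chi g$. It is smooth up to
the end points, so $g\in C^1([-a,a])$. Inserting
$\chi(t)^2=\int_{|t|}^a\nu(\tau)\,d\tau$ into~\eqref{gs}, we get
$T[\chi g]=\int_0^a\nu(\tau)B(\tau)\,d\tau$, where
\[
  B(\tau):=\int_{-\tau}^\tau h\,g'^2
  +\frac{h'(\tau)}2\,g(\tau)^2-\frac{h'(-\tau)}2\,g(-\tau)^2 .
\]
It suffices to show that $B(\tau)>0$ for every $\tau\in(0,a)$.

If $\tau\ge x_0$, this is clear, since $h'(-\tau)\le0<h'(\tau)$. If
$\tau<x_0$, then $h'>0$ on $[-\tau,\tau]$. The Schwarz inequality applied to
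$g(-\tau)=g(\tau)-\int_{-\tau}^\tau g'$ gives
\[
  g(-\tau)^2\le\Big(\frac2{h'(\tau)}+\int_{-\tau}^\tau\frac1h\Big)
  \Big(\frac{h'(\tau)}2\,g(\tau)^2+\int_{-\tau}^\tau h\,g'^2\Big).
\]
As $g(-\tau)>0$, we conclude that $B(\tau)>0$ provided that
\[
  J:=\frac2{h'(-\tau)}-\frac2{h'(\tau)}-\int_{-\tau}^\tau\frac1h
  =\int_{-\tau}^\tau\Big(\frac{2h''}{h'^2}-\frac1h\Big)
  =\int_{x_0-\tau}^{x_0+\tau}\Big(\frac2{x^2}-1\Big)\frac{dx}{\sqrt{1+x^2}}
\]
is positive. For $x>0$ the numbers $2/x^2-1$ and $(1+x^2)^{-1/2}-3^{-1/2}$
have the same sign. Hence
\[
  J\ge\frac1{\sqrt3}\int_{x_0-\tau}^{x_0+\tau}\Big(\frac2{x^2}-1\Big)dx
  =\frac{2\tau}{\sqrt3}\Big(\frac2{x_0^2-\tau^2}-1\Big)>0 .
  \qedhere
\]
\end{proof}

We need a quantitative version which reaches slightly beyond the region
$k^2\le2\sigma^2$. Put
\[
  \delta:=\sqrt{(k^2-2\sigma^2)_+}\,,\qquad \mu:=\min\{1,am\}.
\]

\begin{Lemma}\label{Lem.quant}
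There are absolute constants $c_0,\delta_0>0$ such that $a\delta\le\delta_0$
implies
\[
  h\ge\frac12\qquad\text{and}\qquad
  \lambda\ge\frac{c_0\,\mu^4}{a^2}-\frac{\delta^2}4-a^2\delta^4 .
\]
\end{Lemma}

\begin{proof}
By scaling we may take $a=1$. Let $D:=2\sigma^2-k^2$, so that
$3\sigma^2=m^2+D$ and $3k^2=2m^2-D$. We distinguish three ranges of~$m$.

\emph{Small $m$.} Let $m\le1/4$. Then $h\ge3/4$. From $h^2=1-2kt+m^2t^2$ we
get $h''=\sigma^2h^{-3}$ and $h'^2=m^2-\sigma^2h^{-2}$. The
potential~\eqref{V} is therefore
\[
  V=\frac{3\sigma^2}{4h^4}-\frac{m^2}{4h^2}
  =\frac D4+V_1t+V_2t^2+V_3t^3+O(m^6)
\]
uniformly in $|t|\le1$, where $V_j=O(m^{j+2})$ and
\begin{align*}
  V_2&=\frac{3\sigma^2(12k^2-2m^2)-m^2(4k^2-m^2)}4\\
  &=\frac{13m^4+10m^2D-12D^2}{12}\ \ge\ \frac{m^4}2-\frac{3D^2}2\,.
\end{align*}
Since $V-D/4=O(m^3)$, perturbation theory for the simple eigenvalue~$E_1$,
whose normalised eigenfunction~$\chi$ is even, gives
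\[
  \lambda=\int_{-1}^1V\chi^2+O(m^6)=\frac D4+\vartheta V_2+O(m^6).
\]
Here $\vartheta:=\int_{-1}^1t^2\chi^2=\frac13-\frac2{\pi^2}$ lies in
$(\frac18,\frac16)$. Hence there is an absolute $m_0\in(0,1/4]$ such that
$\lambda\ge(D-D^2)/4+m^4/32$ for $m\le m_0$. If $D\ge0$, then $D-D^2\ge0$. If
$D<0$, then $D=-\delta^2$. In both cases the claim follows.

From now on let $m\ge m_0$ and $\delta\le\delta_0\le m_0/2$. Then
$3\sigma^2\ge m^2-\delta^2\ge3m^2/4$, and \eqref{neck} gives
$h\ge|\sigma|/m\ge1/2$. It remains to bound $\lambda$ from below by a positive
constant.

\emph{Large $m$.} The interval $(-1,1)$ is contained in $(t_0-A,t_0+A)$ with
$A:=1+|t_0|$. On the latter interval, $h$ is a constant multiple of the weight
of a geodesic ruled strip with half-width~$A$ and twist~$1/b$. Domain
monotonicity, the bound~\eqref{T3} and $A^2+b^2\le(1+1/m)^2$ yield
\begin{equation}\label{large}
  \lambda+\frac{\pi^2}4\ \ge\ \frac{\pi^2}{4A^2}+\frac1{2(A^2+b^2)}
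  \ \ge\ \frac{\pi^2/4+1/2}{(1+1/m)^2}\,.
\end{equation}
Thus $\lambda\ge1/4$ for $m\ge25$.

\emph{Intermediate $m$.} The sets
$\{(k,\sigma):m_0\le m\le25,\ \delta\le\delta_0\}$ are compact subsets of
$\{\sigma\ne0\}$, where $\lambda$ is a continuous function of $(k,\sigma)$. As
$\delta_0\downarrow0$, they decrease to a set on which $\lambda>0$ by
Lemma~\ref{Lem.sign}. Therefore $\lambda$ has a positive minimum on one of
them.
\end{proof}

\begin{Remark}
The proof of~\eqref{large} uses only $\sigma\neq0$. It shows that $\lambda>0$
whenever $a|\sigma|\ge11$, whatever the value of~$k$. A sufficiently strong
twist thus compensates for any bending.
\end{Remark}

\begin{proof}[Proof of Theorem~\ref{Thm.ruled}]
Take $C\ge\max\{160,1/\delta_0,80/c_0\}$. By~\eqref{cond} we have
$\delta\le1/\rho\le\delta_0/a$, so Lemma~\ref{Lem.quant} applies for
every~$s$. We use Lemma~\ref{Lem.long} with $q=\min\{a^{-2},a^2\sigma^4\}$
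on~$I$. Since $1/2\le h\le1+am$ and $q\le\mu^4/a^2$, we have
\[
  (h-1)_+\le\mu h,\qquad \frac{20\,q}{\ell M}\le\frac{c_0\,\mu^4}{2a^2}\,h .
\]
Therefore \eqref{split} gives
\[
  \Lap-E_1\ge\frac1{4\rho^2}-\frac{\delta^2}4+2\eta
  +\frac{c_0\,\mu^4}{2a^2}-\frac{101\mu}{\rho^2}-\frac{a^2}{\rho^4}\,.
\]
By Young's inequality,
$101\mu\rho^{-2}\le c_0\mu^4/(2a^2)+C_1a^{2/3}\rho^{-8/3}$ with an absolute
constant~$C_1$. Finally, $\rho\ge\ell$ implies
\[
  C_1a^{2/3}\rho^{-8/3}+a^2\rho^{-4}
  \le240\,\big[C_1(a/\ell)^{2/3}+(a/\ell)^2\big]\,\eta ,
\]
and this is at most~$\eta$ if $C$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm.opt}]
We deform $\chi$ by a multiple of $t\chi$, as in~\cite{K1}. For real
$u\in C_0^\infty((0,\infty))$ and large~$n$, let
\[
  \psi_n(s,t):=u(s/n)\,\chi(t)\,g(s,t),\qquad g(s,t):=1+\frac{\alpha t}{2s}\,.
\]
On the support of~$\psi_n$, the variable $s$ is comparable to~$n$, and
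\[
  h=1+O(n^{-1}),\qquad h'=\frac{m^2t-k}{h}=-k+\sigma^2t+O(n^{-3}).
\]
Since $\int\nu=0$ and $\int t\nu=\int\chi^2=a$, formula~\eqref{gs} gives
\[
  T[\chi g]=a\Big(\frac{\alpha^2}{4s^2}+\frac{\sigma^2}2
  -\frac{k\alpha}{2s}\Big)+O(n^{-3})
  =\frac a{s^2}\Big(\frac{\beta^2}2-\frac{\alpha^2}4+o(1)\Big).
\]
Moreover, $\partial_s\psi_n=n^{-1}u'(s/n)\chi(t)+O(n^{-2})$. Hence, as
$n\to\infty$,
\[
  n\big(\En[\psi_n]-c\,\|\rho^{-1}\psi_n\|_\Hil^2\big)\to
  a\int_0^\infty\Big[u'(x)^2
  -\Big(c+\frac{\alpha^2}4-\frac{\beta^2}2\Big)\frac{u(x)^2}{x^2}\Big]dx .
\]
By hypothesis, the coefficient in parentheses exceeds the best constant $1/4$
of the classical Hardy inequality. So the limit is negative for a
suitable~$u$, which proves the first claim. If $\alpha^2>2\beta^2+1$, we may
take $c=0$. Along a rapidly increasing sequence of~$n$ the functions~$\psi_n$
have disjoint supports, so $\En$ is negative on an infinite-dimensional space.
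The second claim follows from~\eqref{ess} and the minimax principle.
\end{proof}

\section{Strongly curved strips on general surfaces}\label{Sec.general}

For ruled strips, the condition $k^2\le2\sigma^2$ reads $k(s)^2\le2|K(s,0)|$.
We now determine what replaces it on an arbitrary non-positively curved
surface.

Let $\Lambda(R)$ be the lowest Dirichlet eigenvalue of a disc of radius~$R$ in
the hyperbolic plane of curvature~$-1$. By Lemma~\ref{Lem.hyp} below, the
equation $\Lambda(R)=\pi^2/R^2$ has exactly one solution~$R_*$. We set
\[
  \gamma_*:=\coth^2(R_*/2).
\]

\begin{Theorem}\label{Thm.general}
Let $\Omega$ be a strip of any width such that
\[
  k(s)^2\le\gamma_*\,|K(s,t)|\qquad\text{for all }(s,t)\in S .
\]
Then $\Lap-E_1\ge\lambda\ge0$, and $\lambda(s)>0$ unless $K(s,\cdot)=0$ almost
everywhere. If, in addition, $K$ is not almost everywhere zero and $h$ and
$1/h$ are bounded, then $\Lap-E_1\ge c/(1+s^2)$ with some $c>0$.

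Conversely, for every $\gamma>\gamma_*$ and every $a>0$ there is a strip with
constant $k$ and~$K$, satisfying $k^2=\gamma|K|$, which has spectrum
below~$E_1$.
\end{Theorem}

Here we make no claim about the optimal value of~$c$. The proof is a
comparison with hyperbolic annuli, in the spirit of Cheng~\cite{Ch}. For
$0<a<x$, let $\lambda_H(x,a)$ denote the quantity~\eqref{lambda} for the
weight $\sinh(x+t)$ on $(-a,a)$. Let $j\approx2.4048$ be the first zero of the
Bessel function~$J_0$.

\begin{Lemma}\label{Lem.hyp}
\emph{(i)} The function $R^2\Lambda(R)$ is continuous and strictly increasing,
and $j^2+R^2/4\le R^2\Lambda(R)\le j^2+R^2/3$. In particular, $R_*$ is well
defined and $1.07<\gamma_*<1.13$.

\emph{(ii)} The function $a\mapsto\lambda_H(x,a)$ is strictly decreasing on
$(0,x)$ and tends to $\Lambda(2x)-\pi^2/(2x)^2$ as $a\to x$.
\end{Lemma}

\begin{proof}
For the weight $\sinh r$, the potential~\eqref{V} is
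$U(r):=\frac14-\frac1{4\sinh^2r}$. It is concave and $U'>0$. The ground state
of a disc is radial and its centre has zero capacity. Therefore
\begin{equation}\label{disc}
  \Lambda(R)=\inf_{u\in C_0^\infty((0,R))\setminus\{0\}}
  \frac{\int_0^R(|u'|^2+U|u|^2)}{\int_0^R|u|^2}\,.
\end{equation}

(i) After scaling to $\tau\in(0,1)$, the number $R^2\Lambda(R)$ is the
infimum~\eqref{disc} on $(0,1)$ with the potential
\[
  \frac{R^2}4-\frac1{4\tau^2}\Big(\frac{R\tau}{\sinh R\tau}\Big)^2
  =-\frac1{4\tau^2}+\frac{R^2}4
  \Big(1+\frac1{(R\tau)^2}-\frac1{\sinh^2R\tau}\Big).
\]
The left-hand side shows that $R^2\Lambda(R)-R^2/4$ is non-decreasing. The
right-hand side gives the continuity and the two-sided bound, because
$0<r^{-2}-\sinh^{-2}r<1/3$ and the potential $-1/(4\tau^2)$ corresponds to the
Euclidean unit disc. It follows that
$3(\pi^2-j^2)\le R_*^2\le4(\pi^2-j^2)$, which gives the bounds on~$\gamma_*$.

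(ii) The limit follows from~\eqref{disc}. Put
$\zeta(\tau):=\cos(\pi\tau/2)$. The substitution
$u(x+a\tau)=\zeta(\tau)g(\tau)$ gives
\begin{equation}\label{annulus}
  \lambda_H(x,a)=\min_g
  \frac{\int_{-1}^1\big[a^{-2}g'^2+U(x+a\tau)\,g^2\big]\zeta^2\,d\tau}
  {\int_{-1}^1g^2\zeta^2\,d\tau}\,,
\end{equation}
where the minimum is over non-zero real $g\in C^1([-1,1])$. Let $g$ be the
positive minimiser for a given~$a$. The function $\zeta^2g'$ vanishes
at~$\pm1$. Its derivative $a^2[U(x+a\tau)-\lambda_H]\zeta^2g$ therefore
changes sign, and it does so exactly once, from minus to plus. Hence $g'<0$ in
$(-1,1)$, and so $\int\tau g^2\zeta^2<0$. The function
$b\mapsto\int U(x+b\tau)g^2\zeta^2$ is thus concave on $[0,x)$ with a negative
derivative at $b=0$, so it is strictly decreasing. Using the same~$g$
in~\eqref{annulus} with $b\in(a,x)$ in place of~$a$, we get
$\lambda_H(x,b)<\lambda_H(x,a)$.
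\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm.general}]
The inequality $\Lap-E_1\ge\lambda$ follows from~\eqref{split}. To determine
the sign of~$\lambda$, fix~$s$. If $k=0$, Lemma~\ref{Lem.trans} applies.
Otherwise, after a reflection and a rescaling, we may assume that
\[
  k=\coth x_*,\qquad x_*:=R_*/2,\qquad K\le-1 .
\]
Let $\varphi$ be the positive minimiser in~\eqref{lambda}, and put
$E:=E_1+\lambda>0$ and $p:=h'/h$. We have to show that $E>E_1$. Since
$(h\varphi')'=-Eh\varphi<0$, there is $t_*\in(-a,a)$ such that $\varphi'>0$ on
$(-a,t_*)$ and $\varphi'<0$ on $(t_*,a)$. Recall that $h$ is convex and that
$h'(0)<0$.

Suppose first that $t_*\le0$. On $(-a,t_*)$ we have $p<0$, so
$-\varphi''=E\varphi+p\varphi'<E\varphi$. Multiplying by~$\varphi$ and
integrating gives $E>\pi^2/[4(a+t_*)^2]\ge E_1$. If $t_*>0$ and $p(t_*)\ge0$,
the same argument on $(t_*,a)$ gives $E\ge\pi^2/[4(a-t_*)^2]>E_1$.

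There remains the case $t_*>0$, $p(t_*)<0$. Let
\[
  f(t):=\cosh(t-t_*)+p(t_*)\sinh(t-t_*).
\]
The Wronskian $h'f-hf'$ vanishes at~$t_*$ and has the derivative $(-K-1)hf$.
On the interval about~$t_*$ where $f>0$, we therefore have
$(p-f'/f)\varphi'\le0$, and so $-(f\varphi')'\le Ef\varphi$. Consequently,
\begin{equation}\label{compare}
  \int_Jf\varphi'^2\le E\int_Jf\varphi^2
\end{equation}
for each of the intervals $J=(-a,t_*)$ and $J=(t_*,a)$ on which $f$ is
positive.

If $p(t_*)\ge-1$, then $f>0$ and $|f'|\le f$ everywhere. The
potential~\eqref{V} of the weight~$f$ is then at least~$1/4$, and
\eqref{compare} gives $E\ge E_1+1/4$.

If $p(t_*)<-1$, then $f$ is a positive multiple of $\sinh(x-t)$ for some
$x>t_*$. We claim that $x\ge x_*$. This is clear if $t_*\ge x_*$. If
$t_*<x_*$, the Wronskian of $h$ and $\sinh(x_*-t)$ vanishes at~$0$ and is
non-decreasing on $[0,t_*]$. This gives
$-\coth(x-t_*)=p(t_*)\ge-\coth(x_*-t_*)$, and the claim follows.

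Now, if $x>a$, then \eqref{compare} and Lemma~\ref{Lem.hyp} yield
\[
  E-E_1\ge\lambda_H(x,a)>\Lambda(2x)-\pi^2/(2x)^2\ge0 .
\]
If $x\le a$, consider the radial function on the hyperbolic disc of radius
$x+a$ which equals $\varphi(x-r)$ for $r\ge x-t_*$ and $\varphi(t_*)$ for
$r\le x-t_*$. By~\eqref{compare} with $J=(-a,t_*)$, its Rayleigh quotient is
less than~$E$. Since $2a\ge2x\ge R_*$, we get
\[
  E>\Lambda(x+a)\ge\Lambda(2a)\ge\pi^2/(2a)^2=E_1 .
\]
Thus $\lambda>0$ in all cases.

Next, assume that $K$ is not almost everywhere zero. Choose $I$ with
$M:=\int_I\lambda>0$ and let $\ell\ge\max\{160|I|,20/M\}$.
Lemma~\ref{Lem.long} for the straight strip, with $q=\lambda$ on~$I$, gives
\[
  \int_S\big(|\partial_s\psi|^2+\lambda|\psi|^2\big)
  \ge\int_S\frac{|\psi|^2}{4\rho^2}\,.
\]
If $h$ and $1/h$ are bounded, this and~\eqref{split} imply the Hardy
inequality with the weight $c/(1+s^2)$.

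Finally, let $\gamma>\gamma_*$ and write $\gamma=\coth^2x$ with $0<x<x_*$.
Take $K=-1$ and $k=\coth x$, so that $h=\sinh(x-t)/\sinh x$. By
Lemma~\ref{Lem.hyp}, $\lambda=\lambda_H(x,a)<0$ if $a<x$ is close enough
to~$x$. The trial functions $u(s/n)\varphi(t)$, with $u\in C_0^\infty(\R)$ and
$n\to\infty$, show that $\inf\spec(\Lap)\le E_1+\lambda<E_1$. Rescaling gives
an example of any prescribed width.
\end{proof}

\end{document}
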